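\documentclass[12pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of strict monotonicity for first passage percolation
on graphs of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Berg and Kesten showed that on $\Z^d$, $d\ge2$, making a subcritical
weight distribution strictly more variable strictly lowers the time constant.
Gorski proved that a graph of strict polynomial growth has the corresponding
property exactly when it admits detours. We give a short proof of Gorski's
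theorem. It needs no tiling of the graph, and one local modification serves for
all weight distributions, bounded or not. The proof applies as it stands to
graphs of subexponential growth, and one further lemma extends it to every graph
of bounded degree. We also give a short proof that Cayley graphs of virtually
nilpotent groups, other than the line, admit detours.
\end{abstract}

\section{Introduction}

Give the edges of an infinite graph $G$ independent weights with law $\nu$ on
$[0,\infty)$, and let $T(x,y)$ be the infimum of the weights of paths from $x$ to
$y$. This is the first passage percolation of Hammersley and Welsh \cite{HW}; see
\cite{Kes,ADH} for background. Since $T$ is a concave nondecreasing function of
the weights, passing to a more variable law $\tilde\nu$ cannot increase its mean.
Van den Berg and Kesten \cite{vdBK} proved that on $\Z^d$, $d\ge2$, the mean drops
by an amount proportional to the distance, provided that $\nu$ is subcritical and
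$\tilde\nu\ne\nu$. Gorski \cite{Gor} calls a graph with this behavior \emph{vdBK}
(all terms are defined in Section~\ref{sec:def}) and proves the following.

\begin{thm}\label{thm:nil}
Every Cayley graph of an infinite, finitely generated, virtually nilpotent group
is vdBK, unless it is isomorphic to the standard Cayley graph of $\Z$.
\end{thm}

On a tree, $\E T$ sees only the mean of $\nu$, so some supply of competing routes
is needed. Gorski identifies the right condition, that of \emph{admitting
detours}, and deduces Theorem~\ref{thm:nil} from the main theorem of \cite{Gor},
which is the polynomial growth case of the next statement. Our purpose is to give
this theorem a simple proof.

\begin{thm}\label{thm:main}
Let $G$ have strict polynomial growth or, more generally, bounded degree and
subexponential growth. Then $G$ is vdBK if and only if it admits detours.
\end{thm}

Growth enters only through one union bound. Replacing that bound by an argument of
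Duminil-Copin and Tassion \cite{DCT} gives two further results.

\begin{thm}\label{thm:bdd}
A graph of bounded degree is vdBK if and only if it admits detours. If it admits
detours and is quasi-isometric to a tree, then the strict inequality holds without
any subcriticality assumption on $\nu$.
\end{thm}

\begin{thm}\label{thm:fc}
Let $\Gamma$ be an infinite finitely generated group in which some element other
than the identity has finitely many conjugates. Every Cayley graph of $\Gamma$ is
vdBK, unless it is isomorphic to the standard Cayley graph of $\Z$.
\end{thm}

The quasi-tree case of Theorem~\ref{thm:bdd} and the virtually free case of
Theorem~\ref{thm:fc} are in \cite{Gor}. The general statements appear to be new. We
do not treat the results of \cite{Gor} on empirical measures.

The difficulty in this subject is to change boundedly many weights so that the new
optimal path is forced through a prescribed pattern. In \cite{Gor} this is done
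inside balls attached to a Voronoi tiling. The new path might then use only part of
the prepared route, and ruling this out takes three constructions, depending on the
support of $\nu$. The modification arguments on $\Z^d$ in \cite{vdBK,KRS,Jac1,Jac2}
also separate bounded from unbounded weights.

We let the passage times choose the location instead. Grow the ball
$A=\{v:T(x,v)\le s\}$. Among the vertices within $\ell$ steps of $A$, take one from
which $y$ is reached soonest, and join it to $A$ by a fast straight \emph{bridge}
with the pattern in its middle. Every path from $x$ to $y$ has to cross the $\ell$
layers around $A$, and none can finish faster from there than from the end of the
bridge. This is why a path cannot profit from only part of the bridge. We then
count bridges by integrating over $s$. An edge leaves $A$ for a time no longer than
its own weight, so a finite mean is all that the count requires.

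The placement of the bridge and this count are the new steps. Paying for a pattern
by speeding up a slow stretch of the optimal path is the idea of \cite{vdBK}, and a
fast straight path carrying a detour among slower edges appears in \cite{Gor}. In
place of the coupling used in those papers we use a Russo-type formula, in the
spirit of \cite{AG}; see \cite{DHS,CNN} for related one-edge computations in first
passage percolation.

Section~\ref{sec:def} gives the definitions. Section~\ref{sec:red} reduces the
strict inequality to counting certain ``active'' edges, and Section~\ref{sec:det}
shows how a detour produces one. Section~\ref{sec:main} proves
Theorem~\ref{thm:main}. Section~\ref{sec:bdd}, which is not needed for Theorems
\ref{thm:nil} and~\ref{thm:main}, proves Theorem~\ref{thm:bdd}. Cayley graphs are
treated in Appendix~\ref{app}. No result of \cite{Gor} or \cite{vdBK} is assumed.

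\section{Passage times, detours and the vdBK property}\label{sec:def}

The definitions here are those of \cite{Gor}. Throughout, $G=(V,E)$ is infinite and
connected, with degrees at most $D$. Parallel edges are allowed. We write $d$ for
the graph distance, $B(v,R)$ for its closed balls, and $g(R)=\sup_v|B(v,R)|$. An
edge lies in a vertex set if both its ends do. The graph has \emph{subexponential
growth} if $g(R)=e^{o(R)}$. It has \emph{strict polynomial growth} if, for some
$k>0$, the ratio $|B(v,R)|/R^k$ is bounded away from $0$ and $\infty$ over $v\in V$
and $R\ge1$; as in \cite{Gor}, bounded degree is understood to be part of this.

Paths may repeat vertices unless they are called self-avoiding, and a self-avoiding
path is identified with its set of edges. An \emph{edge-geodesic} is a path with
the fewest edges between its ends. Given a configuration $\omega$ of edge weights,
$\omega(\pi)$ is the total weight of a path $\pi$, and $T_\omega(u,v)$ is the
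infimum of $\omega(\pi)$ over paths from $u$ to $v$. A path attaining it is
\emph{optimal}. The random i.i.d.\ configuration is denoted by $w$, and $T=T_w$.
When two laws $\nu,\tilde\nu$ are compared, we write $T,\tilde T$ for their passage
times.

The law $\tilde\nu$ is \emph{strictly more variable} than $\nu$ if
$\tilde\nu\neq\nu$ and $\int f\,d\tilde\nu\le\int f\,d\nu$ for all concave
nondecreasing $f:\R\to\R$ integrable under both.

Let $\underline{p_c}$ be the supremum of those $p$ for which, in Bernoulli bond
percolation with parameter $p$, the probability of an open path from $o$ to
$B(o,R)^c$ decays exponentially in $R$, uniformly in $o$. Define
$\vec{\underline{p_c}}$ in the same way, allowing only open edge-geodesics.
Counting paths shows that both numbers are at least $1/D$. A law $\nu$ with
$m=\inf\supp\nu$ is \emph{exponential-subcritical} if $m=0$ and
$\nu(\{0\})<\underline{p_c}$, or if $m>0$ and $\nu(\{m\})<\vec{\underline{p_c}}$.

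We write $f(x,y)\gtrsim d(x,y)$ if $\liminf_{d(x,y)\to\infty}f(x,y)/d(x,y)>0$.

\begin{defn}
$G$ is \emph{vdBK} if
\begin{equation}\label{eq:goal}
\E T(x,y)-\E\tilde T(x,y)\gtrsim d(x,y)
\end{equation}
whenever $\nu$ and $\tilde\nu$ have finite means, $\nu$ is
exponential-subcritical, and $\tilde\nu$ is strictly more variable than $\nu$.
\end{defn}

\begin{defn}
An \emph{$\epsilon$-detour} for a self-avoiding path $\alpha$ is a self-avoiding
path $\gamma\ne\alpha$ with the same ends such that
$|\gamma\setminus\alpha|\le(1+\epsilon)|\alpha\setminus\gamma|$. The graph
\emph{admits detours} if for each $\epsilon>0$ there is a $C$ such that all
self-avoiding paths of length $C$ have an $\epsilon$-detour.
\end{defn}

The only outside result in the proof of Theorem~\ref{thm:main} is the BK inequality
\cite{BK85,Grim}: in Bernoulli percolation, if $F_1,\dots,F_k$ are increasing
events depending on finitely many edges, then the probability that they are
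witnessed by pairwise disjoint sets of open edges is at most $\prod_i\Prob(F_i)$.

\section{Reduction to counting ``active'' edges}\label{sec:red}

Fix laws $\nu,\tilde\nu$ of finite mean, with $\tilde\nu$ strictly more variable
than $\nu$. For $0\le\tau\le1$ put $\mu_\tau=(1-\tau)\nu+\tau\tilde\nu$, and let
$\E_\tau$ refer to i.i.d.\ weights with this law. Given $x\neq y$, abbreviate
$T_\omega(x,y)$ to $T_\omega$.

Let $\omega^{e\to r}$ be $\omega$ with the weight of $e$ set to $r$. The
\emph{threshold} of $e$ is
\[
Y_e(\omega)=T_{\omega^{e\to\infty}}-T_{\omega^{e\to0}}\in[0,\infty].
\]
A self-avoiding path uses $e$ at most once, so
\begin{equation}\label{eq:one}
T_{\omega^{e\to r}}=T_{\omega^{e\to0}}+\min(r,Y_e(\omega)).
\end{equation}
Raising another weight by $t$ raises each of the two terms defining $Y_e$ by an
amount in $[0,t]$. Hence
\begin{equation}\label{eq:lip}
\text{changing one weight by $t$ changes $Y_e$ by at most $t$.}
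\end{equation}
For $t\in[0,\infty]$ define
\[
\phi(t)=\int\min(r,t)\,(\nu-\tilde\nu)(dr)
=\int_0^t(\nu-\tilde\nu)\bigl((r,\infty)\bigr)\,dr .
\]
This function is continuous on $[0,\infty]$. By the assumption on the two laws, it
is nonnegative and not identically zero.

\begin{lemma}\label{lem:russo}
$\displaystyle \E T(x,y)-\E\tilde T(x,y)\ge
\int_0^1\sum_{e\in E}\E_\tau\phi(Y_e)\,d\tau$.
\end{lemma}

\begin{proof}
First replace $G$ by a finite connected subgraph containing $x$ and $y$. Then
$\E_\tau T_w$ is a polynomial in $\tau$. The product rule and \eqref{eq:one} give
\[
-\frac{d}{d\tau}\E_\tau T_w
=\sum_e\E_\tau\int T_{w^{e\to r}}\,(\nu-\tilde\nu)(dr)=\sum_e\E_\tau\phi(Y_e),
\]
so the lemma holds with equality. Now let the subgraph increase to $G$. In every
configuration the passage time decreases to its value in $G$, and so each threshold
converges in $[0,\infty]$. Apply dominated convergence on the left and Fatou's
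lemma on the right.
\end{proof}

For $0<\tau<1$ the support of $\mu_\tau$ is $Z=\supp\nu\cup\supp\tilde\nu$. From
now on $m=\min Z$.

\begin{lemma}\label{lem:values}
There are $r_0<r_1$ in $Z$ such that $\phi>0$ on $(r_0,r_1]$.
\end{lemma}

\begin{proof}
The function $\phi$ vanishes on $[0,m]$, is affine on intervals disjoint from $Z$,
and is constant beyond $\sup Z$. As it is not identically zero, $\phi(r_1)>0$ for
some $r_1\in Z$. Let $r_0\ge m$ be the largest zero of $\phi$ below $r_1$. If
$r_0\notin Z$, then $\phi$ is affine and nonnegative near $r_0$, so it vanishes
near $r_0$. This contradicts maximality.
\end{proof}

Fix $\delta>0$ with $2\delta\le r_1-r_0$ and $\phi>0$ on $(r_0,r_1+3\delta]$, and
set
\[
I=[r_0+2\delta,\;r_1+2\delta].
\]
This interval contains $r_1$ and has length $r_1-r_0$. On its
$\delta$-neighborhood, $\phi$ is at least some $c_0>0$.

Let $E_\rho(e)$ be the set of edges lying in the ball of radius $\rho$ about one of
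the ends of $e$.

\begin{defn}
An edge $e$ is \emph{$\rho$-active} in $w$ if one can reset the weights on a set
$\Lambda$, with $e\in\Lambda\subset E_\rho(e)$, to values in $\{m,r_0,r_1\}$ so
that afterwards $Y_{e'}\in I$ for some $e'\in E_\rho(e)$.
\end{defn}

Since $e$ itself is always reset, \emph{the event that $e$ is $\rho$-active is
independent of $w(e)$}.

\begin{prop}\label{prop:red}
Suppose that for every small enough $\tau>0$ there is a $\rho$ such that
$\E_\tau\#\{\rho\text{-active edges}\}\gtrsim d(x,y)$. Then \eqref{eq:goal} holds.
\end{prop}

\begin{proof}
Fix $\tau$ and $\rho$, and let $M=\sup_e|E_\rho(e)|$. Let $q>0$ be the smallest
$\mu_\tau$-measure of the $\delta/M$-neighborhoods of $m$, $r_0$ and $r_1$.
Consider one of the at most $4^M$ ways to reset a subset $\Lambda$ of $E_\rho(e)$,
and let $w'$ be the result of applying it to $w$. Then $w'$ is independent of
$w|_\Lambda$. So, given $w'$, with probability at least $q^M$ the configurations
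$w$ and $w'$ differ by at most $\delta$ in total. By \eqref{eq:lip},
\[
\E_\tau\phi(Y_{e'})\ge c_0\,q^M\,\Prob\bigl(Y_{e'}(w')\in I\bigr)
\quad\text{for every }e'.
\]
Summing over the resettings and over $e'$ gives
\[
\Prob(e\text{ is $\rho$-active})\le
\frac{4^M}{c_0q^M}\sum_{e'\in E_\rho(e)}\E_\tau\phi(Y_{e'}).
\]
Each $e'$ belongs to boundedly many of the sets $E_\rho(e)$. Hence
$\sum_e\E_\tau\phi(Y_e)\gtrsim d(x,y)$ for each small $\tau>0$. Divide
Lemma~\ref{lem:russo} by $d(x,y)$, and apply Fatou's lemma along any sequence of
pairs with $d(x,y)\to\infty$.
\end{proof}

\section{The role of detours}\label{sec:det}

\subsection{Detours are necessary}

This direction is easy, and the argument is Gorski's. Call a self-avoiding path
\emph{$\epsilon$-rigid} if it is the unique optimal path between its ends in every
configuration with values in $[1,1+\epsilon]$. Such a path is an edge-geodesic, and
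its subpaths are $\epsilon$-rigid too.

\begin{prop}\label{prop:nec}
If $G$ does not admit detours, then for some $\epsilon>0$ it has $\epsilon$-rigid
paths of every length, and $G$ is not vdBK.
\end{prop}

\begin{proof}
For some $\epsilon>0$ there are self-avoiding paths $\alpha$ of every length with
no $\epsilon$-detour. If $\gamma\neq\alpha$ is self-avoiding with the same ends and
$1\le\omega\le1+\epsilon$, then
\[
\omega(\gamma)-\omega(\alpha)\ge
|\gamma\setminus\alpha|-(1+\epsilon)|\alpha\setminus\gamma|>0 .
\]
So $\alpha$ is $\epsilon$-rigid. Let $U$ be uniform on $[1,1+\epsilon]$. By
concavity and Jensen's inequality, the law of $U$ is strictly more variable than
that of $(U+\E U)/2$. The latter has no atoms, so it is exponential-subcritical.
Under both laws the expected passage time between the ends of $\alpha$ is
$|\alpha|\,\E U$, so \eqref{eq:goal} fails.
\end{proof}

\subsection{A detour produces a threshold in $I$}

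From here to the end of Section~\ref{sec:bdd}, $G$ admits detours. Fix
$\epsilon\in(0,1]$ with $(1+\epsilon)r_0<r_1$, and let $C$ be the corresponding
length. An $\epsilon$-detour for a path of length $C$ has at most $2C$ edges.

\begin{lemma}\label{lem:detour}
Let $\gamma$ be an $\epsilon$-detour for $\alpha$. Suppose that $\omega=r_1$ on
$\alpha$, that $\omega\le r_1$ on $\gamma$, and that $T_\omega$ is the infimum of
the weights of the paths from $x$ to $y$ that contain $\alpha$. Then, by resetting
some edges of $\gamma$ to $r_0$, one can make $Y_e\in I$ for some $e\in\alpha$.
\end{lemma}

\begin{proof}
Each $e\in\alpha$ has $T_{\omega^{e\to0}}\le T_\omega-r_1$, so
$Y_e(\omega)\ge r_1$. Take the edges of $\gamma\setminus\alpha$ whose weights
exceed $r_0$ and lower them to $r_0$ one at a time. In the final configuration
$\omega'$,
\[
\omega'(\alpha)-\omega'(\gamma)\ge
\bigl(r_1-(1+\epsilon)r_0\bigr)\,|\alpha\setminus\gamma|>0 .
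\]
A self-avoiding path that uses every edge of $\alpha$ has $\alpha$ as a subpath, so
its weight exceeds $T_{\omega'}$ by at least this margin. As $\alpha$ is finite,
some $e\in\alpha$ can therefore be deleted without changing $T_{\omega'}$. By
\eqref{eq:one}, $Y_e(\omega')\le r_1$.

Thus $Y_e$ moves from at least $r_1$ to at most $r_1$. By \eqref{eq:lip} its steps
have size at most $r_1-r_0$, so it cannot jump over $I$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\nu$ be exponential-subcritical. Then so is $\mu_\tau$ for all small $\tau>0$.
Indeed $\mu_\tau(\{m\})\le\nu(\{m\})+\tau$, and either $m=\inf\supp\nu$ or
$\nu(\{m\})=0$. Fix such a $\tau$. In this section the weights have law $\mu_\tau$,
and we verify the hypothesis of Proposition~\ref{prop:red}.

\subsection{An optimal path has many slow segments}\label{sec:slow}

Choose $\kappa>0$, with $\kappa\le m$ if $m>0$, so that
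$p=\mu_\tau([m,m+\kappa])$ is below $\underline{p_c}$ if $m=0$ and below
$\vec{\underline{p_c}}$ if $m>0$. Call an edge \emph{light} if its weight is at
most $m+\kappa$. Call a path \emph{clean} if its edges are light and, in case
$m>0$, it is an edge-geodesic. There are $c,c'>0$ such that, for all $o$ and $R$,
\begin{equation}\label{eq:decay}
\Prob(\text{some clean path from $o$ reaches distance at least $R$})\le c'e^{-cR}.
\end{equation}
Almost surely all $T$-balls are finite, so optimal paths exist. This is clear if
$m>0$. If $m=0$, the light clusters are finite, so only finitely many vertices can
be reached using a given number of other edges.

An edge of a self-avoiding path starting at $u$ is a \emph{defect} if it is not
light, or if $m>0$ and crossing it does not increase $d(u,\cdot)$. Subpaths without
defects are clean. If the path ends at distance $\ell$ from $u$, then its weight is
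at least
\begin{equation}\label{eq:defects}
m\ell+\kappa\cdot\#\{\text{defects}\}.
\end{equation}
Put $K=Cr_1+1$ and $j=\lfloor K/\kappa\rfloor$. For $d(u,v)=\ell$, let $F_{u,v}$ be
the event that $B(u,\ell)$ contains a self-avoiding path from $u$ to $v$ with at
most $j$ defects. It is an increasing event in the set of light edges. Define
\[
\Theta(\ell)=\sup_u\sum_{v:\,d(u,v)=\ell}\Prob(F_{u,v}).
\]
The next lemma is the only use of the growth hypothesis.

\begin{lemma}\label{lem:theta}
If $G$ has subexponential growth, then $\Theta(\ell)\to0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Deleting the defects from a path witnessing $F_{u,v}$ leaves at most $j+1$ clean
pieces. One of them has its ends at distance at least $(\ell-j)/(j+1)$, and it
starts in $B(u,\ell)$. By \eqref{eq:decay},
$\Theta(\ell)\le g(\ell)^2\,c'e^{-c(\ell-j)/(j+1)}\to0$.
\end{proof}

Let $\pi$ be the first optimal self-avoiding path from $x$ to $y$ in some fixed
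enumeration, and let $k=\lfloor d(x,y)/\ell\rfloor$. Put $u_0=x$. For
$1\le i\le k$, let $u_i$ be the first vertex of $\pi$ after $u_{i-1}$ at distance
$\ell$ from $u_{i-1}$. The segment of $\pi$ from $u_{i-1}$ to $u_i$ is \emph{slow}
if its weight is at least $m\ell+K$. Let $X$ be the number of slow segments. We
bound it by a Peierls argument of a standard kind (compare \cite{Kes}).

\begin{lemma}\label{lem:slow}
If $\Theta(\ell)\le1/4$, then $\E X\gtrsim d(x,y)$.
\end{lemma}

\begin{proof}
By \eqref{eq:defects}, a segment that is not slow witnesses $F_{u_{i-1},u_i}$, and
different segments share no edge. Put $z=1/(4g(\ell))$. Sum over the possible
sequences $(u_i)$ and the possible sets of slow segments, and apply the BK
inequality:
\[
\E z^X\le\sum_{u_1,\dots,u_k}\ \prod_{i=1}^k\bigl(z+\Prob(F_{u_{i-1},u_i})\bigr)
\le\bigl(z\,g(\ell)+\Theta(\ell)\bigr)^k\le2^{-k}.
\]
Jensen's inequality now gives $\E X\ge k\log2/\log(1/z)$.
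\end{proof}

\subsection{The bridge}

The following lemma is deterministic. Fix an integer $J>\max\{C,\,r_1/(r_1-m)\}$.

\begin{lemma}\label{lem:bridge}
Let $\ell\ge C+2J$, and let $w\ge m$ be a configuration whose $T$-balls are finite.
For $s\ge0$ put
\[
A=\{v:T(x,v)\le s\},\qquad N=\{v:d(A,v)\le\ell\}.
\]
Suppose that $y\notin N$ and
\begin{equation}\label{eq:slack}
s+m\ell+Cr_1+\min_{v\in N}T(v,y)<T(x,y).
\end{equation}
Then some $3\ell$-active edge joins $A$ to its complement.
\end{lemma}

\begin{proof}
\emph{Construction.} Call $d(A,v)$ the \emph{level} of $v$. Choose $b\in N$
minimizing $T(b,y)$, and a self-avoiding optimal path $\beta$ from $b$ to $y$.
Moving $b$ to the last vertex of $\beta$ in $N$, we may assume that $\beta$ meets
$N$ only at $b$. Then $b$ has level $\ell$. The bridge is a path
$\sigma=(e_1,\dots,e_\ell)$ from some $a\in A$ to $b$, so that $e_i$ joins levels
$i-1$ and $i$. Let $\xi$ be a self-avoiding optimal path from $x$ to $a$; it lies
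in $A$.

Let $\alpha=(e_{J+1},\dots,e_{J+C})$, and let $\gamma$ be an $\epsilon$-detour for
$\alpha$. Each vertex of $\gamma$ is within distance $C$ of an end of $\alpha$.
Since $J>C$, both $\sigma$ and $\gamma$ lie in $B(a,\ell)$ and in the set
\[
U=\{a\}\cup(N\setminus A).
\]
The paths $\xi$ and $\beta$ meet $U$ only at $a$ and $b$ respectively. Define
\[
\omega(e)=\begin{cases}
m & e\in\sigma\setminus\alpha,\\
r_1 & e\in\alpha\cup(\gamma\setminus\sigma),\\
\max\{w(e),r_1\} & e\text{ lies in }B(a,3\ell),\
   e\notin\xi\cup\sigma\cup\gamma\cup\beta,\\
w(e) & \text{otherwise.}
\end{cases}
\]
This resets some edges of $B(a,3\ell)$, including $e_1$, to $m$ or $r_1$. We will
show that $\alpha$ lies on an $\omega$-optimal path from $x$ to $y$. By
Lemma~\ref{lem:detour}, $e_1$ is then $3\ell$-active, as required.

\smallskip
\emph{Step 1: the new optimal path meets $\sigma\cup\gamma$.} Only edges of
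$\sigma\cup\gamma$ have been lowered. On $U$ we have $T(x,\cdot)\ge T(x,a)$ and
$T(\cdot,y)\ge T(b,y)$. So, in the weights $\omega$,
\begin{equation}\label{eq:ends}
\begin{gathered}
\text{a path from $x$ pays at least $T(x,a)$ up to its first visit to $U$,}\\
\text{a path to $y$ pays at least $T(b,y)$ after its last visit to $U$.}
\end{gathered}
\end{equation}
Paths that avoid $U$ have not become cheaper. Together with \eqref{eq:ends}, this
shows that initial pieces of $\xi$ and final pieces of $\beta$ are still optimal.

Finitely many weights have changed, so a self-avoiding $\omega$-optimal path $\eta$
from $x$ to $y$ exists. We may assume that it follows $\xi$ up to its last visit to
$\xi$, and follows $\beta$ from its first subsequent visit to $\beta$. Since
$\omega(\sigma)\le m\ell+Cr_1$, condition \eqref{eq:slack} gives
\begin{equation}\label{eq:cheap}
\omega(\eta)\le T(x,a)+\omega(\sigma)+T(b,y)<T(x,y).
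\end{equation}
Hence $\eta$ uses an edge of $\sigma\cup\gamma$.

Let $\eta_0$ be the part of $\eta$ between its first and last visits to $U$. It
starts at level $0$ or $1$, ends at level $\ell$, meets $B(a,\ell)$, and has no
edge in $\xi\cup\beta$. By \eqref{eq:ends} and \eqref{eq:cheap},
\begin{equation}\label{eq:budget}
\omega(\eta_0)\le\omega(\sigma)\le\ell r_1 .
\end{equation}

\emph{Step 2: it stays near the bridge.} Every edge of $\eta_0$ that lies in
$B(a,3\ell)$ and is not on $\sigma$ has weight at least $r_1$. To get from
$B(a,\ell)$ to the outside of $B(a,3\ell)$ would take $2\ell$ such edges, which
\eqref{eq:budget} forbids. So $\eta_0$ lies in $B(a,3\ell)$, and therefore
\begin{equation}\label{eq:level}
\text{an edge of $\eta_0$ joining levels $i-1$ and $i$ is $e_i$ or has weight at
least $r_1\ge\omega(e_i)$.}
\end{equation}

\emph{Step 3: it can be routed through $\alpha$.} The path $\eta_0$ crosses from
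level $i-1$ to level $i$ for each $i=2,\dots,\ell$. Suppose that it missed all of
$e_2,\dots,e_J$, or all of the last $J$ edges of $\sigma$. These edges have weight
$m$, so \eqref{eq:level} would give
\[
\omega(\eta_0)\ge\omega(\sigma)-m+(J-1)(r_1-m)>\omega(\sigma),
\]
contrary to \eqref{eq:budget}. Thus $\eta_0$ visits $\sigma$ on both sides of
$\alpha$. Between two such visits, $\sigma$ costs no more than $\eta_0$, again by
\eqref{eq:level}. Substituting that part of $\sigma$ into $\eta$ gives an
$\omega$-optimal path containing $\alpha$.
\end{proof}

\subsection{Counting bridges}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition~\ref{prop:nec}. For sufficiency, use Lemma~\ref{lem:theta}
to fix $\ell\ge C+2J$ with $\Theta(\ell)\le1/4$. We say ``active'' for
``$3\ell$-active.''

Consider a slow segment of $\pi$ from $u$ to $v$, and let
$s\in[T(x,u),T(x,u)+1)$. In the notation of Lemma~\ref{lem:bridge}, $u\in A$ and so
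$v\in N$. Moreover
\[
s+m\ell+Cr_1+T(v,y)<T(x,u)+T(u,v)+T(v,y)=T(x,y),
\]
so \eqref{eq:slack} holds. The $X$ slow segments give $X$ disjoint unit intervals
of such $s$, all inside $[0,T(x,y))$. Let $W$ be the total weight of the edges in
$B(y,\ell)$. If $s<T(x,y)-W$, then $y\notin N$. So Lemma~\ref{lem:bridge} applies
for a set of $s$ of Lebesgue measure at least $X-W$.

For each of these $s$ there is an active edge whose ends $a,a'$ satisfy
$T(x,a)\le s<T(x,a')$. A given edge $e$ can do this only for $s$ in an interval of
length at most $w(e)$. Hence
\[
\sum_{e\text{ active}}w(e)\ge X-W .
\]
Take expectations, and recall that whether $e$ is active is independent of $w(e)$.
With $\bar w\in(0,\infty)$ denoting the mean of $\mu_\tau$, we get
\[
\bar w\cdot\E\#\{\text{active edges}\}\ge\E X-\bar w\,D\,g(\ell)\gtrsim d(x,y)
\]
by Lemma~\ref{lem:slow}. Proposition~\ref{prop:red} now gives \eqref{eq:goal}.
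\end{proof}

\section{Proof of Theorem \ref{thm:bdd}}\label{sec:bdd}

\subsection{Graphs of arbitrary growth}

Keep the setting of Section~\ref{sec:slow}. For the first assertion of
Theorem~\ref{thm:bdd} it is enough to replace Lemma~\ref{lem:theta} by the
following. The first half of its proof is the argument of \cite{DCT}. It uses
Russo's formula \cite{Grim}: for an increasing event depending on finitely many
edges, the derivative of its probability in the percolation parameter is the
expected number of pivotal edges.

\begin{lemma}
On every graph of bounded degree, $\Theta(\ell)\to0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Fix a vertex $o$. If $m>0$, allow an edge to be crossed only in a direction that
increases $d(o,\cdot)$. If $m=0$, allow both directions. In percolation with
parameter $q$, write $u\to v$ if there is an allowed open path from $u$ to $v$, and
let $\theta(q)=\Prob_q(o\to B(o,R)^c)$. For a finite set $S\ni o$ put
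\[
\psi_q(S)=\sum\Prob_q(o\to u\text{ within }S),
\]
where the sum is over allowed crossings of an edge from a vertex $u\in S$ to $S^c$.

Take $p'>p$ still below the relevant percolation threshold. Then take $R$,
independent of $o$, with $\theta(p')\le(p'-p)/4$. Some $q\in(p,p')$ has
$\theta'(q)\le1/4$. Let $\mathcal S=\{v\in B(o,R):v\not\to B(o,R)^c\}$. The event
$\{\mathcal S=S\}$ is independent of the edges lying in $S$. On this event, if
$o\in S$, an edge allowed from $u\in S$ to $S^c$ is pivotal whenever $o\to u$
within $S$. By Russo's formula,
\[
\tfrac14\ge\theta'(q)\ge\sum_{S\ni o}\Prob_q(\mathcal S=S)\,\psi_q(S),
\qquad
\sum_{S\ni o}\Prob_q(\mathcal S=S)=1-\theta(q)\ge\tfrac12 .
\]
So there is a set $S_o\subset B(o,R)$ containing $o$ with
$\psi_p(S_o)\le\psi_q(S_o)\le1/2$.

Now cut a path witnessing $F_{u,v}$ into steps. A step that starts at $o$ ends as
soon as the path has crossed a defect, left $S_o$, or reached $v$. It ends in
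$B(o,R+1)$, so the number $k$ of steps is at least $\ell/(R+1)$. All but at most
$j+1$ of the steps are clean paths from their starting point $o$ to their first
vertex outside $S_o$. The probability that such a path exists, summed over its
possible endpoints, is at most $\psi_p(S_o)\le1/2$. Sum over $k$, over the
positions of the exceptional steps, and over the endpoints of all steps. The BK
inequality gives
\[
\Theta(\ell)\le\sum_{k\ge\ell/(R+1)}\bigl(2(k+1)\,g(R+1)\bigr)^{j+1}\,2^{-k},
\]
which tends to $0$.
\end{proof}

\subsection{Quasi-trees}

For the second assertion we argue as in \cite{Gor}. If $G$ is quasi-isometric to a
tree, it has the bottleneck property \cite{Man,BBF}: there is an integer $R$ such
that, for all $x,y$ and every vertex $z$ on an edge-geodesic between them, every
path from $x$ to $y$ meets $B(z,R)$.

Let $e$ be an edge of a fixed edge-geodesic from $x$ to $y$, with an end $z$
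satisfying $d(z,y)\ge R+C$. Starting from any configuration, reset all edges of
$B(z,R+2C)$ to $r_1$. Every self-avoiding path from $x$ to $y$ has a subpath of
length $C$ starting in $B(z,R)$. There are finitely many such subpaths, so for one
of them, $\alpha$, the new passage time is the infimum over paths containing
$\alpha$. An $\epsilon$-detour for $\alpha$ lies in $B(z,R+2C)$, so $e$ is
$(R+2C)$-active by Lemma~\ref{lem:detour}. Thus at least $d(x,y)-R-C$ edges are
always $(R+2C)$-active, and Proposition~\ref{prop:red} applies with no
subcriticality assumption. This completes the proof of Theorem~\ref{thm:bdd}.
\qed

\appendix
\section{Detours in Cayley graphs}\label{app}

Cayley graphs may have parallel edges, so both conventions of \cite{Gor} are
covered. As there, detours come from translating a path by an element that is
central in a subgroup of finite index. Passing to a limit first removes the case
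analysis.

\begin{prop}\label{prop:group}
Let $\Gamma$ be an infinite finitely generated group with an element $z\ne1$ that
has finitely many conjugates. If a Cayley graph $G$ of $\Gamma$ does not admit
detours, then it is isomorphic to the standard Cayley graph of $\Z$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:nec}, for some $\epsilon>0$ there are $\epsilon$-rigid
paths of every length. Translate their midpoints to the identity and pass to a
subsequential limit. This gives a \emph{rigid line}, by which we mean a bi-infinite
path all of whose finite subpaths are $\epsilon$-rigid. We identify a line with the
subgraph it traces.

We claim that if a rigid line $\Pi'$ stays within distance $L$ of a rigid line
$\Pi$, then $\Pi'=\Pi$. By uniqueness of edge-geodesics along them, the two lines
coincide between any two common vertices. So if they differ, a ray of $\Pi'$ is
disjoint from $\Pi$. Take a subpath of this ray of length $n$, and join its ends to
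$\Pi$ by paths of length at most $L$. The two vertices reached on $\Pi$ are at
distance at least $n-2L$. Give weight $1+\epsilon$ to the edges of $\Pi$ and weight
$1$ to all others. Rigidity of $\Pi$ yields
\[
(1+\epsilon)(n-2L)\le n+2(1+\epsilon)L,
\]
which is false for large $n$. This proves the claim.

Left multiplication by $z$ moves vertices a bounded distance, because
$d(h,zh)=d(1,h^{-1}zh)$. By the claim it preserves every rigid line. On such a line
it is an isometry with bounded displacement and no fixed vertex, hence a nontrivial
translation. So each rigid line stays within bounded distance of the
$\langle z\rangle$-orbit of any of its vertices. Any two orbits are at bounded
distance, since $d(z^nu,z^nv)=d(u,v)$. By the claim again, there is only one rigid
line $\Pi$.

It follows that $\Pi$ is $\Gamma$-invariant, so it contains every vertex. An edge
outside $\Pi$ would contradict the uniqueness of edge-geodesics along $\Pi$. Hence
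$G=\Pi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:nil} and \ref{thm:fc}]
An infinite virtually nilpotent group has a nontrivial nilpotent subgroup of finite
index. That subgroup has a central element $z\ne1$, and $z$ has finitely many
conjugates in the whole group. Balls in a finitely generated virtually nilpotent
group grow at most polynomially \cite{Wolf}. So Theorem~\ref{thm:nil} follows from
Proposition~\ref{prop:group} and Theorem~\ref{thm:main}. Theorem~\ref{thm:fc}
follows from Proposition~\ref{prop:group} and Theorem~\ref{thm:bdd}.
\end{proof}

\end{document}
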